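\documentclass[10pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short construction of co-rotating vortex patches for the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Godard-Cadillac, Gravejat and Smets on the desingularization of a rotating polygon of point vortices into vortex patches for the generalized surface quasi-geostrophic equation. We maximize the energy in a disc of the size of a patch, with a quadratic penalty in place of the constraint on the impulse. The strict Riesz rearrangement inequality then replaces all the concentration estimates. The argument gives the limits of the angular velocity and of the rescaled level of the stream function in the whole range $0<s<1$.
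\end{abstract}

\section{Introduction}

For $0<s<1$, the generalized surface quasi-geostrophic equation describes the transport of a scalar $\vartheta : \RR^2 \times \RR \to \RR$ according to
\begin{equation}
\label{gSQG}
\tag{gSQG}
\begin{cases}
\partial_t \vartheta + v \cdot \nabla \vartheta = 0,\\
v = - \nabla^\perp (-\Delta)^{-s} \vartheta.
\end{cases}
\end{equation}
The value $s = 1/2$ comes from geophysical fluid dynamics~\cite{CMT, HPGS}, and the limit $s \to 1$ is the planar Euler equation. In all these models, $N \geq 2$ equal point vortices placed at the vertices of a regular polygon rotate rigidly. We are concerned with the existence of small vortex patches that do the same.

For the Euler equation, Turkington~\cite{Tur85} obtained such patches by maximizing the energy at fixed circulation and impulse. Godard-Cadillac, Gravejat and Smets~\cite{GGS} extended his result to~\eqref{gSQG} for every $0<s<1$. Their proof goes through a family of $L^p$ approximations, bounds on the corresponding Lagrange multipliers, a series of concentration and decay estimates, and a final surgery on the support. For $s \geq 1/2$, Cao, Qin, Zhan and Zou treated general rearrangement classes~\cite{CQZZ1} and general bounded monotone profiles~\cite{CQZZ2}. The $L^p$ approximation is not needed in~\cite{CQZZ1}. Both papers keep the constraint on the impulse and work in a fixed portion of an annulus, in which the vorticity must then be shown to concentrate.

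There are also perturbative constructions, based on the analysis of a linearized operator. Patches were obtained from the contour dynamics equation by Hmidi and Mateu~\cite{HM} and Garc\'ia~\cite{Gar} for $s>1/2$, and by Cao, Qin, Zhan and Zou~\cite{CQZZ3} for $s \leq 1/2$. Smooth solutions were obtained in~\cite{ADPMW} by a Lyapunov--Schmidt reduction.

The purpose of this paper is to prove the theorem of~\cite{GGS} with no approximation scheme, no concentration estimate and no linearized operator.

\bigskip

We first fix the setting, which is that of~\cite{GGS}. Let $R_\phi$ be the rotation of angle $\phi$, and let
$$
k_s(x) := \frac{c_s}{|x|^{2(1-s)}}, \qquad c_s := \frac{\Gamma(1-s)}{2^{2s} \pi \Gamma(s)},
$$
be the kernel of $(-\Delta)^{-s}$. The function $\vartheta(x,t) = \omega(R_{-\alpha t} x)$ solves~\eqref{gSQG} when
\begin{equation}
\label{eq:rot}
\nabla \omega \cdot \nabla^\perp \Big( k_s \star \omega + \frac{\alpha}{2} |x|^2 \Big) = 0.
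\end{equation}
For $s \geq 1/2$ and $\omega$ bounded with compact support, this equation has the weak form
\begin{equation}
\label{eq:weak}
\int_{\RR^2} \omega \, \nabla \varphi \cdot \nabla^\perp \Big( k_s \star \omega + \frac{\alpha}{2} |x|^2 \Big) \, dx = 0 \qquad \text{for all } \varphi \in \mathcal{C}_c^\infty(\RR^2).
\end{equation}
For general $s$, one asks instead that $\omega$ be locally a function of $k_s \star \omega + \alpha |x|^2/2$.

The integer $N \geq 2$ is fixed, and we write $R := R_{2\pi/N}$ and $e_1 := (1,0)$. In polar coordinates $(r,\theta)$, let $\mfS_N$ be the sector $\{ r>0, \ |\theta| < \pi/N \}$. The angular Steiner symmetrization $w^\sharp$ of a function $w \geq 0$ on $\mfS_N$ is obtained by replacing each function $w(r,\cdot)$ by its symmetric decreasing rearrangement, and $w$ is called angular Steiner symmetric if $w = w^\sharp$. We denote by $L^\infty_{\mathrm{sym}}(\RR^2)$ the set of bounded functions $\omega \geq 0$ that are invariant under $R$ and angular Steiner symmetric in $\mfS_N$. Finally, we set $B_r := B(0,r)$ and
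$$
r_0 := \frac{1}{\sqrt{\pi}} < 1, \qquad U := k_s \star \one_{B_{r_0}}.
$$
Thus $U$ is the potential of the disc of unit area. It is radial, and we write $U(r)$ for its value on $\partial B_r$.

\begin{Theo}
\label{thm:main}
Let $0<s<1$ and $N \geq 2$. There exist positive numbers $c$ and $\lambda_0$, depending only on $s$ and $N$, and for each $\lambda \geq \lambda_0$ a function $\omega_\lambda \in L^\infty_{\mathrm{sym}}(\RR^2)$ and real numbers $\alpha_\lambda$ and $\mu_\lambda$, with the following properties.

\noindent $(i)$ Set $\psi_\lambda := k_s \star \omega_\lambda + \frac{\alpha_\lambda}{2} |x|^2 - \mu_\lambda$. Then $\omega_\lambda = \lambda \one_{\Omega_\lambda}$, where
\begin{equation}
\label{eq:patch}
\Omega_\lambda = \{ \psi_\lambda > 0 \} \cap B\big(0, c \lambda^{\frac{1-s}{2}}\big).
\end{equation}
This set is also the union of the bounded connected components of $\{ \psi_\lambda > 0 \}$.

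\noindent $(ii)$ If $1/2 \leq s < 1$, then $\omega_\lambda$ satisfies~\eqref{eq:weak} with $\alpha = \alpha_\lambda$.

\noindent $(iii)$ The set $\Omega_\lambda \cap \mfS_N$ has area $1/\lambda$ and is contained in $B(e_1, 1/\sqrt{\lambda})$. In particular, $\Omega_\lambda$ has at least $N$ connected components.

\noindent $(iv)$ As $\lambda \to \infty$, we have $\omega_\lambda \to \sum_{n=0}^{N-1} \delta_{R^n e_1}$ weakly in the sense of measures, and
\begin{equation}
\label{eq:lim-alpha}
\alpha_\lambda \to \alpha_* := \sum_{n=1}^{N-1} \frac{c_s (1-s)}{|e_1 - R^n e_1|^{2(1-s)}}.
\end{equation}

\noindent $(v)$ As $\lambda \to \infty$, we have $\mu_\lambda / \lambda^{1-s} \to U(r_0) \in (0,\infty)$.
\end{Theo}

In~\cite[Theorem 1]{GGS}, the support is written $\{ \psi_\lambda > 0 \}$, with no region specified. This has to be read locally, since $\psi_\lambda$ tends to $+\infty$ at infinity as soon as $\alpha_\lambda > 0$. What is proved there is the identity $\omega_\lambda = \lambda \one_{\{\psi_\lambda > 0\}}$ in the set $\{ 1/2 \leq r \leq 2, \ |\theta| \leq \pi/(2N) \}$ and its rotated copies, and~\eqref{eq:patch} contains this statement. Statements $(iv)$ and $(v)$ are slightly stronger than in~\cite{GGS}, where~\eqref{eq:lim-alpha} requires $s \geq 1/2$ and $\mu_\lambda/\lambda^{1-s}$ is only bounded from above and below. The limit in $(v)$ was found in~\cite{CQZZ1} for $s \geq 1/2$, and the patches of~\cite{CQZZ3} have the expected limiting angular velocity for $s \leq 1/2$. We do not claim that our solutions coincide with those of the earlier constructions.

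The simplification comes from two changes in the variational problem. First, the vorticity is confined from the start to a disc of radius $1/\sqrt{\lambda}$, so that the rescaled problems all live on the same compact set. Second, the impulse is penalized instead of prescribed. The angular velocity is then an explicit function of the maximizer, and translations are admissible variations. We also give a proof in a few lines of the angular monotonicity of the kernel, which takes up most of~\cite[Appendix A]{GGS}.

The other ideas are known. The reduction to one sector, the angular symmetrization and its use to exclude flat level sets come from~\cite{Tur85, GGS}. The first variation is taken as in~\cite{Tur83, CQZZ1}, and $(ii)$ is deduced from $(i)$ as in~\cite{GGS}. Imposing a constraint on the support and then proving it inactive is a standard device~\cite{Tur85, EM}, and so are quadratic penalties~\cite{Cou}. The use of the potential to improve convergence to a disc into convergence of the supports appears in~\cite{Tur83} and, in a quantitative form, in~\cite{FL}. Apart from basic real analysis, the only result that we use without proof is the Riesz rearrangement inequality, which is recalled below.

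\bigskip

Section~\ref{sec:outline} sets up the variational problem, states the intermediate results and deduces Theorem~\ref{thm:main} from them. They are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:steiner} contains the facts about symmetrization.

\section{Outline of the proof of Theorem~\ref{thm:main}}
\label{sec:outline}

We set $\eps := \lambda^{-1/2}$ and always assume that $\eps < \frac12 \sin(\pi/N)$. The symbols $O$ and $o$ refer to the limit $\lambda \to \infty$, and they are uniform with respect to everything except $s$ and $N$.

Let $f^*$ denote the symmetric decreasing rearrangement of $f$. The Riesz rearrangement inequality~\cite[Theorems 3.7 and 3.9]{LL} states that, for non-negative measurable functions $f$, $g$, $h$ on $\RR^d$ vanishing at infinity,
\begin{equation}
\label{eq:riesz}
\iint f(x) \, g(x-y) \, h(y) \, dx \, dy \leq \iint f^*(x) \, g^*(x-y) \, h^*(y) \, dx \, dy.
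\end{equation}
Moreover, if $g$ is radial and strictly decreasing, and if the two sides are equal, finite and positive, then $f$ and $h$ are translates of $f^*$ and $h^*$.

\subsection{Construction of the patches}

The disc $D_\lambda := B(e_1,\eps)$ lies in $\{ |\theta| < \pi/(2N) \}$. We look for the patch near $e_1$ in the convex set
$$
X_\lambda := \Big\{ w \in L^\infty(\RR^2) : 0 \leq w \leq \lambda \one_{D_\lambda}, \ \int w = 1 \Big\}.
$$
For $w \in X_\lambda$, the potential generated by the $N$ rotated copies of $w$ is
$$
K_s w(x) := \sum_{n=0}^{N-1} \int k_s(x - R^n x') \, w(x') \, dx'.
$$
The kernel of $K_s$ is symmetric. We maximize on $X_\lambda$ the functional
\begin{equation}
\label{def:F}
F_\lambda(w) := \frac12 \int w \, K_s w - \frac{\lambda^{2-s}}{4} \, Q(w)^2, \qquad \text{where } Q(w) := \int \big( |x|^2 - 1 \big) w(x) \, dx.
\end{equation}

The weight $\lambda^{2-s}$ gives the same size to the two terms. Indeed, the change of unknown $\rho(y) := \lambda^{-1} w(e_1 + \eps y)$ maps $X_\lambda$ onto the fixed set
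$$
X := \Big\{ \rho \in L^\infty(\RR^2) : 0 \leq \rho \leq \one_{B_1}, \ \int \rho = 1 \Big\}.
$$
For $1 \leq n \leq N-1$, the distance from $R^n D_\lambda$ to $\mfS_N$ is at least $\frac12 \sin(\pi/N)$, so that
\begin{equation}
\label{eq:scale-K}
\lambda^{s-1} K_s w(e_1 + \eps y) = k_s \star \rho(y) + O(\lambda^{s-1}) \qquad \text{when } e_1 + \eps y \in \overline{\mfS_N}.
\end{equation}
Since $|e_1 + \eps y|^2 - 1 = 2 \eps y_1 + \eps^2 |y|^2$, we also have
\begin{equation}
\label{eq:scale-Q}
Q(w) = 2 \eps \Big( \int y_1 \rho + O(\eps) \Big).
\end{equation}
Setting $E_s(\rho) := \frac12 \int \rho \, (k_s \star \rho)$, we obtain
\begin{equation}
\label{eq:scale-F}
\lambda^{s-1} F_\lambda(w) = E_s(\rho) - \Big( \int y_1 \rho \Big)^2 + o(1).
\end{equation}

The following compactness property serves both to find maximizers and to pass to the limit $\lambda \to \infty$.

\begin{Lemma}
\label{lem:compact}
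The potentials $k_s \star \rho$ with $\rho \in X$ are continuous. Every sequence in $X$ has a subsequence $(\rho_j)$ that converges weakly-$*$ to some $\rho \in X$. Along it, $k_s \star \rho_j \to k_s \star \rho$ uniformly on $\RR^2$, and $E_s(\rho_j) \to E_s(\rho)$.
\end{Lemma}

A first variation then shows that a symmetric maximizer is a patch.

\begin{Prop}
\label{prop:exist}
The functional $F_\lambda$ has an angular Steiner symmetric maximizer $w_\lambda$ on $X_\lambda$. Set
\begin{equation}
\label{def:alpha}
\alpha_\lambda := - \lambda^{2-s} Q(w_\lambda).
\end{equation}
There exists $\mu_\lambda \in \RR$ such that
\begin{equation}
\label{eq:EL}
w_\lambda = \lambda \one_{D_\lambda \cap \{ \psi_\lambda > 0 \}}, \qquad \text{where } \psi_\lambda := K_s w_\lambda + \frac{\alpha_\lambda}{2} |x|^2 - \mu_\lambda.
\end{equation}
\end{Prop}

\subsection{Localization of the support}

We fix such a maximizer for each $\lambda$ and call $\rho_\lambda \in X$ its rescaling. We have to show that the patch stays away from $\partial D_\lambda$. In the limit functional of~\eqref{eq:scale-F}, the energy determines the shape of the patch and the penalty determines its position. The first half of this statement is the following classical fact.

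\begin{Lemma}
\label{lem:disc}
The function $U$ is radial and strictly decreasing. Every $\rho \in X$ satisfies $E_s(\rho) \leq E_s(\one_{B_{r_0}})$, with equality only if $\rho$ is the characteristic function of a disc of radius $r_0$.
\end{Lemma}

Hence $\rho_\lambda$ converges weakly to $\one_{B_{r_0}}$. By~\eqref{eq:EL}, the rescaled patch is a superlevel set of a function that converges uniformly to $U$, and this is enough to locate it.

\begin{Prop}
\label{prop:support}
As $\lambda \to \infty$, we have $k_s \star \rho_\lambda \to U$ uniformly on $\RR^2$, and
\begin{equation}
\label{eq:lim-m}
m_\lambda := \lambda^{s-1} \Big( \mu_\lambda - \frac{\alpha_\lambda}{2} \Big) \to U(r_0).
\end{equation}
Given $0 < \eta < 1 - r_0$, we have for $\lambda$ large enough
\begin{equation}
\label{eq:sandwich}
B\big(e_1, (r_0 - \eta) \eps\big) \subseteq D_\lambda \cap \{ \psi_\lambda > 0 \} \subseteq B\big(e_1, (r_0 + \eta) \eps\big).
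\end{equation}
\end{Prop}

\subsection{End of the proof of Theorem~\ref{thm:main}}

We set
$$
\omega_\lambda := \sum_{n=0}^{N-1} w_\lambda \circ R^{-n}, \qquad \Omega_\lambda := \bigcup_{n=0}^{N-1} R^n \big( D_\lambda \cap \{ \psi_\lambda > 0 \} \big).
$$
Then $\omega_\lambda = \lambda \one_{\Omega_\lambda}$ belongs to $L^\infty_{\mathrm{sym}}(\RR^2)$. Since $k_s \star \omega_\lambda = K_s w_\lambda$, the function $\psi_\lambda$ in~\eqref{eq:EL} is that of the theorem, and it is invariant under $R$. Statement $(iii)$ and the convergence of $\omega_\lambda$ in $(iv)$ hold because $w_\lambda \in X_\lambda$.

\medskip

\emph{Proof of~\eqref{eq:lim-alpha} and of $(v)$.} Let $\lambda$ be large. By~\eqref{eq:sandwich}, the translate $w_\lambda(\cdot - t e_1)$ lies in $X_\lambda$ for $|t|$ small. The term $n=0$ of the energy is invariant under translations, so that $F_\lambda(w_\lambda(\cdot - t e_1))$ is equal to
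$$
E_s(w_\lambda) + \frac12 \sum_{n=1}^{N-1} \iint k_s \big( x - R^n x' + t (e_1 - R^n e_1) \big) w_\lambda(x) w_\lambda(x') \, dx \, dx' - \frac{\lambda^{2-s}}{4} \Big( Q(w_\lambda) + 2t \int x_1 w_\lambda + t^2 \Big)^2.
$$
This function of $t$ is smooth near $0$ and maximal at $0$. In view of~\eqref{def:alpha}, the vanishing of its derivative reads
$$
\alpha_\lambda \int x_1 w_\lambda = - \frac12 \sum_{n=1}^{N-1} \iint \nabla k_s(x - R^n x') \cdot (e_1 - R^n e_1) \, w_\lambda(x) w_\lambda(x') \, dx \, dx'.
$$
The probability density $w_\lambda$ is supported in $\overline{D_\lambda}$, which shrinks to $e_1$. Since $z \cdot \nabla k_s(z) = -2(1-s) k_s(z)$, we obtain $\alpha_\lambda \to (1-s) \sum_{n=1}^{N-1} k_s(e_1 - R^n e_1) = \alpha_*$. Statement $(v)$ now follows from~\eqref{eq:lim-m}.

\medskip

\emph{Proof of $(i)$.} Define $c>0$ by $\alpha_* c^2 = U(r_0) - U(1)$, and set $G_\lambda := B(0, c \lambda^{(1-s)/2})$. Let $x = e_1 + \eps y$ be a point of $\overline{G_\lambda} \cap \overline{\mfS_N}$ outside $D_\lambda$, so that $|y| \geq 1$. By~\eqref{eq:scale-K}, Proposition~\ref{prop:support}, \eqref{eq:lim-alpha} and $(v)$,
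$$
\lambda^{s-1} \psi_\lambda(x) \leq U(1) + \frac{\alpha_* c^2}{2} - U(r_0) + o(1) = - \frac{\alpha_* c^2}{2} + o(1).
$$
For $\lambda$ large, the function $\psi_\lambda$ is therefore negative on $\overline{G_\lambda} \setminus \bigcup_n R^n D_\lambda$, which proves~\eqref{eq:patch}. In particular, it is negative on $\partial G_\lambda$, so that $\Omega_\lambda$ is a union of bounded components of $\{ \psi_\lambda > 0 \}$. Outside $G_\lambda$, we have $x \cdot \nabla \psi_\lambda = \alpha_\lambda |x|^2 + O(|x|^{2s-2}) > 0$. Hence every other point of $\{ \psi_\lambda > 0 \}$ lies on a half-line contained in this set.

\medskip

\emph{Proof of $(ii)$.} The Fourier transform $\widehat{\omega_\lambda}$ lies in $L^2 \cap L^\infty$. When $0 \leq 2s - 1 < 1$, it follows that $|\xi|^{1-2s} \widehat{\omega_\lambda} \in L^2$, that is $\nabla (k_s \star \omega_\lambda) \in L^2$. Thus $\psi_\lambda \in H^1_{\mathrm{loc}}(\RR^2)$. Since $\psi_\lambda$ is negative near $\partial G_\lambda$, the function $g := \max(\psi_\lambda, 0) \one_{G_\lambda}$ belongs to $H^1(\RR^2)$, and $\nabla g = \one_{\Omega_\lambda} \nabla \psi_\lambda$. For $\varphi \in \mathcal{C}_c^\infty(\RR^2)$, an integration by parts gives
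$$
\int \omega_\lambda \nabla \varphi \cdot \nabla^\perp \psi_\lambda = \lambda \int \nabla \varphi \cdot \nabla^\perp g = 0.
$$
This is~\eqref{eq:weak}, and Theorem~\ref{thm:main} is proved. \qed

\section{Proofs of the intermediate results}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:compact}}

The set $X$ is bounded and weakly-$*$ closed in $L^\infty(B_1)$, hence sequentially compact. For $\rho \in X$, we have
$$
|k_s \star \rho(y) - k_s \star \rho(y')| \leq \| k_s(y - \cdot) - k_s(y' - \cdot) \|_{L^1(B_1)},
$$
and $0 \leq k_s \star \rho(y) \leq c_s (|y| - 1)^{2s-2}$ for $|y|>1$. As $k_s$ is locally integrable, these potentials are equicontinuous, and they tend to $0$ at infinity uniformly. If $\rho_j \to \rho$ weakly-$*$, then $k_s \star \rho_j \to k_s \star \rho$ pointwise, and therefore uniformly. The convergence of $E_s(\rho_j)$ follows. \qed

\subsection{Proof of Proposition~\ref{prop:exist}}

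The term $n=0$ in $\frac12 \int w K_s w$ is $\lambda^{1-s} E_s(\rho)$, and the other terms of $F_\lambda$ have continuous kernels on $\overline{D_\lambda} \times \overline{D_\lambda}$. By Lemma~\ref{lem:compact}, the functional $F_\lambda$ attains its maximum on $X_\lambda$. By Lemma~\ref{lem:steiner}~$(a)$, it does so at an angular Steiner symmetric function $w_\lambda$.

Set $\Psi := K_s w_\lambda + \alpha_\lambda |x|^2/2$. By Lemma~\ref{lem:steiner}~$(b)$, a level set of $\Psi$ in $D_\lambda$ meets each circle $\{ |x| = r \}$ in at most two points, so it has measure zero. The area of $D_\lambda \cap \{ \Psi > \mu \}$ is thus a continuous function of $\mu$. It goes from $\pi/\lambda$ to $0$, so it equals $1/\lambda$ for some value $\mu_\lambda$. The function $v := \lambda \one_{D_\lambda \cap \{ \Psi > \mu_\lambda \}}$ belongs to the convex set $X_\lambda$. Using~\eqref{def:alpha} and $\int (v - w_\lambda) = 0$, we get
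$$
0 \geq \frac{d}{dt} \Big|_{t=0^+} F_\lambda \big( w_\lambda + t (v - w_\lambda) \big) = \int_{D_\lambda} (\Psi - \mu_\lambda) (v - w_\lambda).
$$
The last integrand is non-negative because $0 \leq w_\lambda \leq \lambda$, and $\Psi \neq \mu_\lambda$ almost everywhere in $D_\lambda$. Hence $w_\lambda = v$ almost everywhere. \qed

\subsection{Proof of Lemma~\ref{lem:disc}}

Let $\sigma \in X$ be radial and non-increasing. Its potential is radial, and
$$
k_s \star \sigma(t,0) = \int_\RR \big( k_s(\cdot,h) \star \sigma(\cdot,h) \big)(t) \, dh
$$
is strictly decreasing in $t \geq 0$, by Lemma~\ref{lem:conv} with $T = \infty$. This applies to $\chi := \one_{B_{r_0}}$, which gives the claim on $U$. It also applies to $\rho^*$ for any $\rho \in X$. Hence $V := k_s \star (\chi + \rho^*)$ is radial and strictly decreasing. Since $\int (\chi - \rho^*) = 0$ and $0 \leq \rho^* \leq 1$, we have
$$
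2 E_s(\chi) - 2 E_s(\rho^*) = \int \big( V - V(r_0) \big) (\chi - \rho^*) \geq 0,
$$
with equality only if $\rho^* = \chi$. Finally, $E_s(\rho) \leq E_s(\rho^*)$ by~\eqref{eq:riesz}, with equality only if $\rho$ is a translate of $\rho^*$. \qed

\subsection{Proof of Proposition~\ref{prop:support}}

Let $\rho \in X$ be the weak-$*$ limit of $\rho_\lambda$ along some sequence $\lambda \to \infty$. We have $F_\lambda(w_\lambda) \geq F_\lambda(\lambda \one_{B(e_1, r_0 \eps)})$, so that~\eqref{eq:scale-F} and Lemma~\ref{lem:compact} give
$$
E_s(\rho) - \Big( \int y_1 \rho \Big)^2 \geq E_s(\one_{B_{r_0}}).
$$
By Lemma~\ref{lem:disc}, the function $\rho$ is the characteristic function of a disc of radius $r_0$, and $\int y_1 \rho = 0$. It is also even in $y_2$, like each $\rho_\lambda$. Hence $\rho = \one_{B_{r_0}}$. As the limit does not depend on the sequence, Lemma~\ref{lem:compact} shows that
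$$
k_s \star \rho_\lambda \to U \text{ uniformly on } \RR^2, \qquad \int y_1 \rho_\lambda \to 0.
$$

By~\eqref{eq:scale-Q}, we now have $Q(w_\lambda) = o(\eps)$. For $x \in D_\lambda$, it follows from~\eqref{def:alpha} that
$$
\lambda^{s-1} \alpha_\lambda \big( |x|^2 - 1 \big) = - \lambda \, Q(w_\lambda) \, O(\eps) = o(1).
$$
Together with~\eqref{eq:scale-K}, this yields
\begin{equation}
\label{eq:unif}
\lambda^{s-1} \psi_\lambda(e_1 + \eps y) = U(y) - m_\lambda + o(1) \qquad \text{uniformly for } y \in B_1.
\end{equation}
The subset of $B_1$ where the left-hand side is positive has area $1$, like $B_{r_0}$. Given $0 < \eta < 1 - r_0$, it can neither contain $B_{r_0 + \eta}$ nor be contained in $B_{r_0 - \eta}$. Since $U$ is decreasing, \eqref{eq:unif} gives
$$
U(r_0 + \eta) - o(1) \leq m_\lambda \leq U(r_0 - \eta) + o(1).
$$
Letting $\lambda \to \infty$ and then $\eta \to 0$ proves~\eqref{eq:lim-m}. We may then replace $m_\lambda$ by $U(r_0)$ in~\eqref{eq:unif}, and~\eqref{eq:sandwich} follows because $U$ is strictly decreasing. \qed

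\appendix
\section{Symmetrization in the angular variable}
\label{sec:steiner}

We begin with an observation in one dimension.

\begin{Lemma}
\label{lem:conv}
Let $0 < T \leq \infty$, and let $f$ be a continuous even function on $\RR$ that is strictly decreasing on $[0,2T)$. Let $g \geq 0$ be bounded, even, non-increasing on $\RR_+$ and compactly supported in $(-T,T)$, with $\int g > 0$. Then $f \star g$ is even and strictly decreasing on $[0,T)$.
\end{Lemma}

\begin{proof}
By the layer-cake formula, it suffices to treat $g = \one_{(-a,a)}$ with $0<a<T$. For $0<t<T$, we then have $(f \star g)'(t) = f(t+a) - f(t-a) < 0$, because $|t-a| < t+a < 2T$.
\end{proof}

In polar coordinates, the kernel of $K_s$ is $\kappa_s(r,r',\theta - \theta')$, where
$$
\kappa_s(r,r',\xi) := c_s \sum_{n=0}^{N-1} \big( r^2 + r'^2 - 2 r r' \cos \xi_n \big)^{s-1}, \qquad \xi_n := \xi - \frac{2 \pi n}{N}.
$$
The next property is due to~\cite{GGS}. We reduce it to the Poisson kernel.

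\begin{Lemma}
\label{lem:kernel}
For distinct positive numbers $r$ and $r'$, the continuous function $\kappa_s(r,r',\cdot)$ is even and strictly decreasing on $[0,\pi/N]$.
\end{Lemma}

\begin{proof}
For $\tau>0$, we have $\sinh \tau/(\cosh \tau - \cos \xi) = \sum_{j \in \ZZ} e^{-|j| \tau + i j \xi}$. Summing over the angles $\xi_n$ keeps only the frequencies that are multiples of $N$, so that
$$
\sum_{n=0}^{N-1} \frac{\sinh \tau}{\cosh \tau - \cos \xi_n} = \frac{N \sinh (N\tau)}{\cosh (N\tau) - \cos (N\xi)}.
$$
We combine this with the formula $a^{s-1} = \frac{\sin(\pi s)}{\pi} \int_0^\infty \frac{t^{s-1}}{a+t} \, dt$, valid for $a>0$. Defining $\tau = \tau(t) > 0$ by $2 r r' \cosh \tau = r^2 + r'^2 + t$, we find
$$
\kappa_s(r,r',\xi) = \frac{N c_s \sin(\pi s)}{2 \pi r r'} \int_0^\infty \frac{\sinh(N\tau)}{\sinh \tau} \, \frac{t^{s-1} \, dt}{\cosh(N\tau) - \cos(N\xi)}.
$$
The integrand is even in $\xi$ and strictly decreasing on $[0,\pi/N]$.
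\end{proof}

\begin{Lemma}
\label{lem:steiner}
Let $w \in X_\lambda$.

\noindent $(a)$ We have $w^\sharp \in X_\lambda$ and $F_\lambda(w^\sharp) \geq F_\lambda(w)$.

\noindent $(b)$ If $w = w^\sharp$, then for each $r>0$ the function $\theta \mapsto K_s w(r,\theta)$ is even and strictly decreasing on $[0,\pi/(2N))$.
\end{Lemma}

\begin{proof}
A circle $\{ |x| = r \}$ that meets $D_\lambda$ does so along an arc centered at $\theta = 0$, and the symmetrization preserves the distribution of $w$ on this circle. Hence $w^\sharp \in X_\lambda$ and $Q(w^\sharp) = Q(w)$. Next, we write
$$
\int w \, K_s w = \iint \bigg( \iint w(r,\theta) \, \kappa_s(r,r',\theta - \theta') \, w(r',\theta') \, d\theta \, d\theta' \bigg) r r' \, dr \, dr'.
$$
Only values $|\theta - \theta'| < \pi/N$ occur, so we may replace $\kappa_s(r,r',\cdot)$ by its product with $\one_{(-\pi/N,\pi/N)}$. For $r \neq r'$, this product is symmetric decreasing on $\RR$ by Lemma~\ref{lem:kernel}. Inequality~\eqref{eq:riesz} with $d=1$, applied to the inner integral, proves $(a)$.

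For $(b)$, we write $K_s w(r,\cdot) = \int \kappa_s(r,r',\cdot) \star w(r',\cdot) \, r' \, dr'$. We then apply Lemma~\ref{lem:conv} with $T = \pi/(2N)$ to each $r' \neq r$ such that $\int w(r',\theta') \, d\theta' > 0$. These values of $r'$ form a set of positive measure, and the conclusion follows.
\end{proof}

\end{document}
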